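# The sharp Hardy inequality for the fractional Dunkl–Hermite operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciaurri, Roncal and Thangavelu proved a Hardy inequality with weight $(\delta+|x|^2)^{-\sigma}$, $0<\sigma<1$, for the conformal fractional powers of the Dunkl–Hermite operator. We determine its best constant and all its extremal functions, for every $\delta>0$ and every order $\sigma$ for which the operator is positive definite. The key fact is that one second-order differential operator, of confluent Heun type, is symmetric with respect to both sides of the inequality. We also obtain the optimal stability constant, closed-form bounds that are asymptotically exact, and the sharp homogeneous inequality. All results hold for the $(\kappa,a)$-generalized oscillator.

## 1. Introduction

### 1.1. Setting

Fix a root system in $\mathbb R^d$ with positive roots $R_+$ and a multiplicity function $\kappa\ge0$. Let $\Delta_\kappa$ be the Dunkl Laplacian, and set
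$$h_\kappa(x)=\prod_{v\in R_+}|\langle x,v\rangle|^{2\kappa(v)},\qquad N=d+2\sum_{v\in R_+}\kappa(v).$$
For $a>0$ with $N+a>2$, put
$$H=\tfrac2a\big(-|x|^{2-a}\Delta_\kappa+|x|^a\big),\qquad d\omega=|x|^{a-2}h_\kappa\,dx,\qquad t=\tfrac2a|x|^a,\qquad \lambda=\frac{N-2}{a}>-1 .$$
Up to normalization, $H$ is the self-adjoint operator on $L^2(d\omega)$ studied in [BKO]. The main case is $a=2$. Then $H=-\Delta_\kappa+|x|^2$ is the Dunkl–Hermite operator and $t=|x|^2$.

The conformal fractional power of $H$ is
$$H_\sigma=4^\sigma\,\frac{\Gamma\big(\frac H4+\frac{1+\sigma}2\big)}{\Gamma\big(\frac H4+\frac{1-\sigma}2\big)},\qquad 0<\sigma<\lambda+2. \tag{1}$$
Let $\mathcal Q(f)=\langle H_\sigma f,f\rangle$ be its quadratic form on $\mathcal W=\operatorname{Dom}H^{\sigma/2}$. For $a=2$, this space contains $C_0^\infty(\mathbb R^d)$. For $\delta\ge0$, let $C(\delta)$ be the largest constant such that
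$$\mathcal Q(f)\ \ge\ C(\delta)\int_{\mathbb R^d}\frac{|f|^2}{(\delta+t)^\sigma}\,d\omega\qquad\text{for all } f\in\mathcal W. \tag{2}$$

### 1.2. Previous results

Write $\Lambda_0=\Gamma\big(\frac{\lambda+2+\sigma}2\big)\big/\Gamma\big(\frac{\lambda+2-\sigma}2\big)$. The following results are known for $0<\sigma<1$.

* Ciaurri, Roncal and Thangavelu [CRT, Theorem 1.2] proved $C(\delta)\ge\delta^\sigma\Lambda_0$ for $a=2$.
* Teng [T] extended this bound to all $a$ with $\lambda\ge-1/2$.
* Ganguly, Manna and Thangavelu [GMT, Theorem 1.2] treated $a=2$, $\kappa=0$ in the equivalent Ornstein–Uhlenbeck form. In our normalization their result gives $C(\delta)\ge(4\delta)^\sigma\Lambda_0$. They remark after the theorem that they do not know whether this constant is sharp.

These papers also contain sharp inequalities for a different weight, which has an extra quotient of Macdonald functions (see Proposition 9). That quotient tends to $1$ at infinity, so bounding it from below gives no better constant in (2). All the bounds above tend to zero as $\delta\to0$.

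For the operators without the confining potential, the sharp homogeneous inequality is due to Herbst [H] and Yafaev [Y] in the Euclidean case. The Dunkl and $(\kappa,a)$ cases are due to Gorbachev, Ivanov and Tikhonov [GIT1, GIT2].

*Normalization.* The definition displayed in [CRT, §4.4] has $H/2$ in place of $H/4$ and no factor $4^\sigma$. The proof there works with (1), as do [T] and [GMT, Theorem 1.2], up to constant factors. The displayed operator dominates $4^{-\sigma}H_\sigma$, and we show $4^{-\sigma}C(\delta)>\delta^\sigma\Lambda_0$. So the literal statement in [CRT] is improved as well.

### 1.3. New results

Let $\alpha>-1$, $0<\sigma<\alpha+2$ and $\delta>0$. For $n\ge0$ define
$$p=\frac{\alpha+2+\sigma}2,\qquad q=\frac{\alpha+2-\sigma}2,\qquad k_n=n+\frac{\alpha+1}2,\qquad \Lambda_n=\frac{\Gamma(n+p)}{\Gamma(n+q)},$$
$$A_n=(n+\alpha+1)(n+q),\qquad B_n=n(n+p-1),\qquad s_n=\sqrt{A_nB_{n+1}} .$$
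Since $p>q>0$, the sequence $\Lambda_n$ is positive and strictly increasing.

Let $J$ be the symmetric tridiagonal matrix with entries
$$J_{n,n}=A_n+B_n+\delta k_n,\qquad J_{n,n+1}=-s_n ,$$
realized on $\ell^2$ as the Friedrichs extension from finite sequences. Its spectrum consists of simple eigenvalues $E_0<E_1<\cdots$ (Lemma 5). By the min–max principle, they are the limits of the eigenvalues of its finite sections.

Define polynomials $b_n=b_n(E)$ by $b_{-1}=0$, $b_0=1$ and
$$B_{n+1}b_{n+1}=(A_n+B_n+\delta k_n-E)\,b_n-A_{n-1}b_{n-1}. \tag{3}$$
With $L_n^\alpha$ the Laguerre polynomials, set
$$e_n(t)=\frac{L_n^\alpha(t)}{L_n^\alpha(0)}e^{-t/2},\qquad u_j=\sum_{n\ge0}b_n(E_j)\,e_n,\qquad \mu_j=\delta^\sigma\,\frac{\sum_n\Lambda_nb_n(E_j)}{\sum_nb_n(E_j)}. \tag{4}$$
We will show that $b_n(E_j)$ decays faster than any power of $n$ and that the denominator is nonzero. We write $u_j^\alpha$ and $\mu_j(\alpha)$ when $\alpha$ varies.

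**Theorem 1 (best constant and extremals).** *Let $0<\sigma<\lambda+2$ and $\delta>0$, and take $\alpha=\lambda$. Then $b_n(E_0)>0$ for all $n$, and*
$$C(\delta)=4^\sigma\mu_0=(4\delta)^\sigma\,\frac{\sum_{n\ge0}\Lambda_n\,b_n(E_0)}{\sum_{n\ge0}b_n(E_0)}. \tag{5}$$
*Equality holds in (2) exactly for the multiples of $\Phi(x)=u_0(\frac2a|x|^a)$. The function $u_0$ is strictly positive and solves the confluent Heun equation*
$$-t(t+\delta)u''-\big[(\alpha+1)(t+\delta)+(1-\sigma)t\big]u'+\tfrac14t(t+\delta)u=Eu \tag{6}$$
*with $E=E_0$. Moreover, $E_0$ is the least real $E$ for which (6) has a nonzero Schwartz solution on $[0,\infty)$.*

The best previous constant, $(4\delta)^\sigma\Lambda_0$, is obtained by keeping only the terms $n=0$ in (5). It is therefore never sharp, which answers the question in [GMT].

The range of $\sigma$ is maximal. If $\sigma\ge\lambda+2$, then $-1<n+q\le0$ for some $n$, and $H_\sigma$ has the eigenvalue $4^\sigma\Lambda_n\le0$.

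Next, put $\alpha_m=\lambda+2m/a$. Let $(Z_{m,i})_i$ be a basis of the homogeneous $\Delta_\kappa$-harmonic polynomials of degree $m$, orthonormal on the unit sphere for the weight $h_\kappa$.

**Theorem 2 (diagonalization and sharp stability).** *Let $0<\sigma<\lambda+2$ and $\delta>0$. The functions $\Phi_{m,i,j}=Z_{m,i}(x)\,u_j^{\alpha_m}(t)$ form a $\mathcal Q$-orthogonal basis of $\mathcal W$, and*
$$H_\sigma\Phi_{m,i,j}=4^\sigma\mu_j(\alpha_m)\,(\delta+t)^{-\sigma}\,\Phi_{m,i,j}.$$
*The numbers $\mu_j(\alpha_m)$ increase strictly in $j$, and $\mu_0(\alpha_m)$ increases strictly in $m$. For all $f\in\mathcal W$,*
$$\mathcal Q(f)-C(\delta)\int\frac{|f|^2\,d\omega}{(\delta+t)^\sigma}\ \ge\ \Big(1-\frac{\mu_0(\lambda)}{\min\{\mu_1(\lambda),\mu_0(\alpha_1)\}}\Big)\inf_{z\in\mathbb C}\mathcal Q(f-z\Phi). \tag{7}$$
*The constant in (7) is positive and optimal.*

**Theorem 3 (homogeneous case and closed-form bounds).** *Let $0<\sigma<\lambda+2$ and $\alpha=\lambda$.*

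*(i) If $\sigma<\lambda+1$, then*
$$C(0)=4^\sigma\,\frac{\Gamma\big(\frac{\lambda+1+\sigma}2\big)^2}{\Gamma\big(\frac{\lambda+1-\sigma}2\big)^2},$$
*and no nonzero $f\in\mathcal W$ gives equality. If $\sigma\ge\lambda+1$, then $C(0)=0$.*

*(ii) Write $C(\delta)=4^\sigma\Lambda_0\,(\delta+\theta(\delta))^\sigma$. Then $\theta$ is continuous, concave and strictly increasing on $[0,\infty)$, and $\theta(\delta)\to\lambda+1$ as $\delta\to\infty$. In particular, for $\delta>0$,*
$$\Big(C(0)^{1/\sigma}+4\delta\Lambda_0^{1/\sigma}\Big)^\sigma\ <\ C(\delta)\ <\ 4^\sigma\Lambda_0\,(\delta+\lambda+1)^\sigma. \tag{8}$$

For example, take the harmonic oscillator on $\mathbb R^3$ and $\sigma=1/2$. The constants in [CRT] and [GMT] are $\frac12\sqrt{\pi\delta}$ and $\sqrt{\pi\delta}$, whereas (8) reads
$$\sqrt{\pi\delta+4/\pi^2}<C(\delta)<\sqrt{\pi\delta+3\pi/2}.$$

For $\sigma\le1$, the inequality in Theorem 3(i) can also be deduced from [GIT1, GIT2] by operator monotonicity. That argument is unavailable for $\sigma>1$. Section 7 gives two further results: the Macdonald-weight inequality for all orders, and the sharp Hardy–Rellich inequality for the pure powers $H^\sigma$.

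### 1.4. Method

Solving a nonlocal eigenvalue problem through a commuting differential operator is an idea of Slepian and Pollak [SP]. So is the scheme of ordering the eigenvalues by non-degeneracy and continuity. Our differential operator is bilinear in a bispectral pair, so it is an algebraic Heun operator in the sense of Grünbaum, Vinet and Zhedanov [GVZ]. The new observation is that such an operator exists for (2). The reduction to Laguerre expansions follows [CRT, T].

## 2. Reduction to one variable

Let $\langle\cdot,\cdot\rangle$ now denote the inner product of $L^2_\alpha=L^2((0,\infty),t^\alpha dt)$, and let
$$\mathcal L=-t\partial_t^2-(\alpha+1)\partial_t+t/4 .$$
The functions $e_n$ form an orthogonal basis of $L^2_\alpha$. The standard Laguerre identities give
$$\mathcal Le_n=k_ne_n,\qquad \langle e_n,e_n\rangle=\frac{\Gamma(\alpha+1)^2\,n!}{\Gamma(n+\alpha+1)},\qquad te_n=-(n+\alpha+1)e_{n+1}+2k_ne_n-ne_{n-1}. \tag{9}$$
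Define the self-adjoint operator $\Lambda$ by $\Lambda e_n=\Lambda_ne_n$. Let $\mathcal E=\mathcal E_\alpha$ be its form domain, with inner product
$$[f,g]=\langle\Lambda^{1/2}f,\Lambda^{1/2}g\rangle .$$
Put $Y=\delta+t$ and $\rho=t^\alpha Y^{-\sigma}$, and let
$$(f,g)_\rho=\int_0^\infty f\bar g\,\rho\,dt .$$
This form is bounded on $\mathcal E$, since $(f,f)_\rho\le\delta^{-\sigma}\Lambda_0^{-1}[f,f]$.

We use one fact from Dunkl theory [BKO, §3, in particular Corollary 3.17]. The functions $Z_{m,i}(x)L_n^{\alpha_m}(t)e^{-t/2}$ form an orthogonal basis of $L^2(d\omega)$, and they are eigenfunctions of $H$ with eigenvalues $4n+2\alpha_m+2$.

With $r=|x|$, the measure $r^{2m+N+a-3}dr$ is a constant multiple of $t^{\alpha_m}dt$. Hence, for suitable constants $\gamma_m>0$, the expansion $f=\sum\gamma_mZ_{m,i}(x)f_{m,i}(t)$ identifies $\mathcal W$ with $\bigoplus_{m,i}\mathcal E_{\alpha_m}$, and
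$$\mathcal Q(f)=4^\sigma\sum_{m,i}[f_{m,i},f_{m,i}],\qquad \int\frac{|f|^2d\omega}{(\delta+t)^\sigma}=\sum_{m,i}(f_{m,i},f_{m,i})_\rho . \tag{10}$$
The terms with index $m$ are taken with $\alpha=\alpha_m$. The degrees $m=0$ and $m=1$ occur in every dimension.

Let $\mathcal D$ be the space of sums $\sum c_ne_n$ whose coefficients decay faster than every power of $n$. We have $\sup_{t\ge0}|e_n(t)|=O(n+1)$ by [AS, 22.14.13–14]. Combining this with (9) and $(L_n^\alpha)'=-\sum_{l<n}L_l^\alpha$, we see that each Schwartz seminorm of $e_n$ on $[0,\infty)$ grows at most polynomially in $n$. So the series in $\mathcal D$ converge in the Schwartz space of $[0,\infty)$ and may be differentiated termwise. The operators $\mathcal L$, $Y$ and $\Lambda$ preserve $\mathcal D$.

## 3. An operator symmetric for both forms

In Sections 3 and 4, $\alpha>-1$ and $0<\sigma<\alpha+2$ are arbitrary. Let $S$ be the operator on the left of (6), that is,
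$$S=Y\mathcal L-(1-\sigma)\,t\partial_t .$$
Let $\hat e_n=e_n/[e_n,e_n]^{1/2}$. These functions form an orthonormal basis of $\mathcal E$, which we use to identify $\mathcal E$ with $\ell^2$.

**Lemma 4.** *The operator $S$ preserves $\mathcal D$, and its matrix in the basis $(\hat e_n)$ is $J$. On $\mathcal D$ it is symmetric for both $[\cdot,\cdot]$ and $(\cdot,\cdot)_\rho$.*

*Proof.* Since $(tY\rho)'=[(\alpha+1)Y+(1-\sigma)t]\rho$, we have
$$Su=-\rho^{-1}(tY\rho\,u')'+\tfrac14tYu. \tag{11}$$
The coefficient $tY\rho=t^{\alpha+1}Y^{1-\sigma}$ vanishes at $0$. Integration by parts therefore shows that $S$ is symmetric for $(\cdot,\cdot)_\rho$ on Schwartz functions.

Next, $\mathcal LY-Y\mathcal L=-2t\partial_t-(\alpha+1)$, so
$$S=Y\mathcal L+\tfrac{1-\sigma}2\,(\mathcal LY-Y\mathcal L+\alpha+1).$$
By (9), $(\mathcal LY-Y\mathcal L)e_n=-(n+\alpha+1)e_{n+1}+ne_{n-1}$. We also have
$$k_n+\tfrac{1-\sigma}2=n+q,\qquad k_n-\tfrac{1-\sigma}2=n+p-1,\qquad 2k_n^2+\tfrac{(1-\sigma)(\alpha+1)}2=A_n+B_n .$$
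It follows that
$$Se_n=-A_ne_{n+1}+(A_n+B_n+\delta k_n)e_n-B_ne_{n-1}. \tag{12}$$
Finally, (9) gives
$$\frac{[e_{n+1},e_{n+1}]}{[e_n,e_n]}=\frac{n+p}{n+q}\cdot\frac{n+1}{n+\alpha+1}=\frac{B_{n+1}}{A_n}.$$
So (12) becomes $S\hat e_n=-s_n\hat e_{n+1}+J_{n,n}\hat e_n-s_{n-1}\hat e_{n-1}$, with $s_{-1}=0$. This matrix is symmetric and its entries grow polynomially, so $S$ is symmetric for $[\cdot,\cdot]$ on $\mathcal D$. ∎

**Lemma 5.** *The operator $J$ has compact resolvent and simple eigenvalues. Its eigenvectors are the multiples of the functions $u_j$ in (4). Each $u_j$ belongs to $\mathcal D$ and satisfies $Su_j=E_ju_j$ and $u_j(0)\ne0$. Moreover, $b_n(E_0)>0$ for all $n$.*

*Proof.* On finite sequences, the quadratic form of $J$ is
$$\mathfrak j_\delta(c)=\sum_n\big|\sqrt{A_n}\,c_n-\sqrt{B_{n+1}}\,c_{n+1}\big|^2+\delta\sum_nk_n|c_n|^2. \tag{13}$$
The bound $\mathfrak j_\delta(c)\ge\delta\sum k_n|c_n|^2$ passes to the closure. Hence $J$ is positive definite and has compact resolvent. An eigenvector satisfies a three-term recurrence and is determined by $c_0$, so the eigenvalues are simple. By (12), this recurrence is (3) when written in the basis $(e_n)$.

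To prove decay, we use an Agmon-type argument. Let $Jc=Ec$ with $c$ real. Fix $M\ge1$, and let $g_n=(1+\min(n,R))^M$ for an integer $R\ge1$. The sequence $gc$ differs from a multiple of $c$ by a finite sequence, so it lies in $\operatorname{Dom}J$. The recurrence gives
$$\big((J-E)gc,\,gc\big)_{\ell^2}=\sum_ns_n(g_{n+1}-g_n)^2c_nc_{n+1}.$$
Since $s_n=O((n+1)^2)$, we have $s_n(g_{n+1}-g_n)^2\le D\,g_ng_{n+1}$ with $D$ independent of $n$ and $R$. So the right side is at most $D\sum g_n^2c_n^2$. By (13),
$$\sum_n(\delta k_n-E-D)\,g_n^2c_n^2\le0 .$$
The bracket is at least $1$ outside a finite set of indices that does not depend on $R$. Letting $R\to\infty$ gives $\sum(1+n)^{2M}c_n^2<\infty$. As $M$ is arbitrary, $u_j\in\mathcal D$, and $Su_j=E_ju_j$ by Lemma 4.

Integrating (11) from $0$ gives
$$tY\rho\,u_j'(t)=\int_0^t\big(\tfrac14y(y+\delta)-E_j\big)u_j(y)\rho(y)\,dy .$$
Thus $|u_j'(t)|\le\mathrm{const}\cdot\sup_{[0,t]}|u_j|$ for $0<t\le1$. If $u_j(0)=0$, this forces $u_j=0$ near $0$, and then everywhere by uniqueness for (6). Hence $u_j(0)\ne0$.

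Replacing $c$ by $(|c_n|)$ does not increase (13), and this property passes to the closed form. Since $E_0$ is simple, its eigenvector can be taken nonnegative. A zero entry would force the adjacent entries to vanish, and hence all entries. So $b_n(E_0)>0$ for all $n$. ∎

**Proposition 6.** *The functions $u_j$ form an orthogonal basis of $\mathcal E$ and are also orthogonal for $(\cdot,\cdot)_\rho$. With $\mu_j$ as in (4),*
$$\Lambda u_j=\mu_jY^{-\sigma}u_j,\qquad \mu_j=\frac{[u_j,u_j]}{(u_j,u_j)_\rho}>0. \tag{14}$$

*Proof.* The $u_j$ form an orthogonal basis by Lemma 5 and the spectral theorem. They are $\rho$-orthogonal because $S$ is $\rho$-symmetric and the $E_j$ are distinct.

Put $\tilde\mu_j=[u_j,u_j]/(u_j,u_j)_\rho$. The identity $[u_j,f]=\tilde\mu_j(u_j,f)_\rho$ holds for each $f=u_l$, and hence for all $f\in\mathcal E$. Thus $\Lambda u_j=\tilde\mu_jY^{-\sigma}u_j$. Both sides are continuous on $[0,\infty)$. Evaluating at $t=0$, where $e_n(0)=1$ and $u_j(0)\neq0$, gives $\tilde\mu_j=\mu_j$. ∎

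## 4. The order of the eigenvalues

Let $\hat u_j=u_j/[u_j,u_j]^{1/2}$.

**Proposition 7.** *For every $\delta>0$ we have $\mu_0<\mu_1<\mu_2<\cdots$. As $\delta\to\infty$, $\pm\hat u_j\to\hat e_j$ in $\mathcal E$ for a suitable choice of signs.*

*Proof.* **Step 1: a sign property of consecutive eigenvectors.** Let $P_n$ be the polynomial of degree $n$ with $P_n(J)\hat e_0=\hat e_n$. The $P_n$ are orthonormal for the spectral measure $\mathfrak m$ of $\hat e_0$. This measure has positive mass at each $E_l$ and no other support. Also, $u_l$ is a positive multiple of $\sum_nP_n(E_l)\hat e_n$.

Fix $j$ and put $\Pi_n(z)=\sum_{l\le n}P_l(E_j)P_l(z)$. We claim that $\Pi_n(E_{j+1})>0$.

Suppose not. Since $\Pi_n(E_j)>0$, we can write $\Pi_n(z)=(z-z_0)Q(z)$ with $z_0\in(E_j,E_{j+1}]$ and $Q$ a nonzero real polynomial of degree less than $n$. Integration against $\Pi_n\,d\mathfrak m$ evaluates polynomials of degree at most $n$ at $E_j$. Applying this to $(z-E_j)Q(z)$ gives
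$$\int(z-E_j)(z-z_0)\,Q(z)^2\,d\mathfrak m(z)=0 .$$
But the integrand is nonnegative at every $E_l$ and positive for large $l$. This contradiction proves the claim.

Put $c_n=P_n(E_j)$ and $c_n'=P_n(E_{j+1})$. The Christoffel–Darboux formula now gives
$$s_n(c_{n+1}c_n'-c_nc_{n+1}')=(E_{j+1}-E_j)\,\Pi_n(E_{j+1})>0\qquad(n\ge0). \tag{15}$$

**Step 2: $\mu_j\ne\mu_{j+1}$.** By (14),
$$\langle\Lambda u_j,Yu_{j+1}\rangle-\langle Yu_j,\Lambda u_{j+1}\rangle=(\mu_j-\mu_{j+1})\,(Yu_j,u_{j+1})_\rho .$$
Since $Y$ is tridiagonal, the left side is a positive multiple of the absolutely convergent series
$$\sum_n(\Lambda_{n+1}-\Lambda_n)\,\langle t\hat e_n,\hat e_{n+1}\rangle\,(c_{n+1}c_n'-c_nc_{n+1}').$$
Every term is negative, by (9) and (15). Hence $\mu_j\neq\mu_{j+1}$.

**Step 3: continuity in $\delta$.** For $\delta\le\delta'$, (13) gives $\mathfrak j_\delta\le\mathfrak j_{\delta'}\le(\delta'/\delta)\,\mathfrak j_\delta$. Therefore
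$$(\delta/\delta')J_\delta^{-1}\le J_{\delta'}^{-1}\le J_\delta^{-1},$$
and $J_\delta^{-1}$ is norm-continuous in $\delta$. Its eigenvalues are simple, so its eigenprojections are continuous. Hence $\mu_j=1/(\hat u_j,\hat u_j)_\rho$ is continuous on $(0,\infty)$.

**Step 4: large $\delta$.** The min–max principle on the span of $\hat e_0,\dots,\hat e_j$ gives $E_j\le\delta k_j+O(1)$. By (13),
$$\sum_n(n-j)\,|[\hat u_j,\hat e_n]|^2\le O(1/\delta).$$
Suppose inductively that $\pm\hat u_l\to\hat e_l$ for all $l<j$. By orthogonality, $[\hat u_j,\hat e_n]\to0$ for $n<j$. The last display then gives $\sum_{n>j}|[\hat u_j,\hat e_n]|^2\to0$. Thus $\pm\hat u_j\to\hat e_j$, and
$$\frac{\delta^\sigma}{\mu_j}=\int_0^\infty\hat u_j^2\,(1+t/\delta)^{-\sigma}t^\alpha\,dt\longrightarrow\langle\hat e_j,\hat e_j\rangle=\frac1{\Lambda_j}.$$
So $\mu_j<\mu_{j+1}$ for large $\delta$. By Steps 2 and 3, this holds for every $\delta>0$. ∎

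## 5. Comparison of degrees, and proofs of Theorems 1 and 2

Since $q>0$, the beta integral gives
$$\Lambda^{-1}=\frac1{\Gamma(\sigma)}\int_0^\infty e^{-s\mathcal L}\,\big(2\sinh\tfrac s2\big)^{\sigma-1}ds$$
(compare [CRT, §3.4]). Identify $L^2_\alpha$ with $L^2(dt)$ by $f\mapsto t^{\alpha/2}f$. Put $\tau=2\sinh\frac s2$ and $\chi=\cosh\frac s2=\sqrt{1+\tau^2/4}$. By the Hille–Hardy formula [DLMF, 18.18.27], $e^{-s\mathcal L}$ has the kernel
$$\tau^{-1}e^{-(t+t')\chi/\tau}I_\alpha\big(2\sqrt{tt'}/\tau\big).$$
Thus $\Lambda^{-1}$ has the strictly positive kernel
$$G_\alpha(t,t')=\frac1{\Gamma(\sigma)}\int_0^\infty\tau^{\sigma-2}\,e^{-(t+t')\chi/\tau}\,I_\alpha\Big(\frac{2\sqrt{tt'}}\tau\Big)\frac{d\tau}{\chi}, \tag{16}$$
which is finite almost everywhere.

For a weight $V>0$, let $G_\alpha[V]$ be the integral operator on $L^2(dt)$ with kernel $V(t)^{1/2}G_\alpha(t,t')V(t')^{1/2}$. Then
$$\sup_{0\ne f\in\mathcal E_\alpha}\frac{\int V|f|^2t^\alpha dt}{[f,f]}=\|G_\alpha[V]\|. \tag{17}$$
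For bounded $V$, this is $\|T\|^2=\|TT^*\|$ with $T=V^{1/2}\Lambda^{-1/2}$. The general case follows by monotone convergence.

**Lemma 8.** *We have $u_0^\alpha>0$ on $[0,\infty)$. For every $m\ge0$, $G_{\alpha_{m+1}}<G_{\alpha_m}$ almost everywhere, and $\mu_0(\alpha_m)<\mu_0(\alpha_{m+1})$.*

*Proof.* By Propositions 6 and 7 and (17), $\|G_\alpha[Y^{-\sigma}]\|=1/\mu_0(\alpha)$. By (14), the function $g_\alpha=\rho^{1/2}u_0^\alpha$ is an eigenfunction for this eigenvalue. If it changed sign, then $|g_\alpha|$ would have a strictly larger Rayleigh quotient, because the kernel is strictly positive. Since $u_0(0)=\sum b_n(E_0)>0$, we get $u_0\ge0$. A zero at some $t>0$ would be a double zero, which uniqueness for (6) excludes.

For $z>0$, $I_\nu(z)$ is strictly decreasing in $\nu\ge0$ [DLMF, §10.37]. For $0<\nu<1$ we also have [DLMF, 10.27.2]
$$I_{-\nu}=I_\nu+\tfrac2\pi\sin(\pi\nu)K_\nu>I_\nu .$$
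Hence $I_\beta<I_\alpha$ whenever $\beta>\alpha>-1$ and $\alpha+\beta\ge0$. This applies to $\alpha_m$ and $\alpha_{m+1}$, because $\alpha_m+\alpha_{m+1}\ge2(N-1)/a\ge0$. The kernel inequality now follows from (16).

Finally, test $G_{\alpha_m}[Y^{-\sigma}]$ on the positive function $g_{\alpha_{m+1}}$. This gives $1/\mu_0(\alpha_m)>1/\mu_0(\alpha_{m+1})$. ∎

*Proof of Theorems 1 and 2.* The basis property and the eigenvalue equation in Theorem 2 follow from (10) and Proposition 6. If $f=\sum z_{m,i,j}\Phi_{m,i,j}$, then
$$\mathcal Q(f)=\sum|z_{m,i,j}|^2\mathcal Q(\Phi_{m,i,j}),\qquad \int\frac{|f|^2d\omega}{(\delta+t)^\sigma}=\sum\frac{|z_{m,i,j}|^2\mathcal Q(\Phi_{m,i,j})}{4^\sigma\mu_j(\alpha_m)}.$$
By Proposition 7 and Lemma 8, the least of the numbers $\mu_j(\alpha_m)$ is $\mu_0(\lambda)$. It belongs to a single basis function, which is a multiple of $\Phi$. This proves (5) and the description of the extremals.

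The next smallest value is $\min\{\mu_1(\lambda),\mu_0(\alpha_1)\}$. This proves (7), with equality for a corresponding basis function.

The positivity statements and equation (6) are contained in Lemmas 5 and 8. Lastly, a Schwartz solution of (6) with $E<E_0$ is $\rho$-orthogonal to every $u_j$, by (11). It is then $\rho$-orthogonal to all of $\mathcal E$, so it vanishes. ∎

*Remark.* For $\sigma=1$ and $\sigma=2$ the series in (5) can be summed. Sum (3) over $n$ against $1$ and against $k_n$, using $A_n-B_n=2qk_n$. This gives
$$\delta\sum k_nb_n=E_0\sum b_n,\qquad \delta\sum k_n^2b_n=(E_0+2q)\sum k_nb_n .$$
For $\sigma=1$ we have $\Lambda_n=k_n$, so $C(\delta)=4E_0$. Thus a Heun eigenvalue appears already in the local case. For $\sigma=2$ we have $\Lambda_n=k_n^2-\frac14$, so $C(\delta)=16E_0(E_0+\lambda)-4\delta^2$.

## 6. Proof of Theorem 3

By monotone convergence,
$$1/C(0)=\sup_{\delta>0}1/C(\delta)=4^{-\sigma}\|G_\lambda[t^{-\sigma}]\| .$$
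In particular, $C$ is continuous at $0$.

**(i)** If $\sigma\ge\lambda+1$, then $\int e_0^2\,t^{\lambda-\sigma}dt=\infty$, so $C(0)=0$. Assume from now on that $\nu=(\lambda+1-\sigma)/2>0$.

Let $M$ be the kernel of $G_\lambda[t^{-\sigma}]$. Let $M^0$ be the kernel obtained from it by replacing $\chi$ by $1$ in (16). Then $M<M^0$ almost everywhere, and $M^0$ is homogeneous of degree $-1$.

Rescaling $\tau$ shows that $\varepsilon M(\varepsilon t,\varepsilon t')$ is given by the formula for $M$ with $\chi=\sqrt{1+\varepsilon^2\tau^2/4}$. It therefore increases to $M^0(t,t')$ as $\varepsilon\downarrow0$. These rescaled kernels define unitarily equivalent operators, so $\|M\|=\|M^0\|$.

A positive symmetric kernel $M^0$ that is homogeneous of degree $-1$ has norm $\int_0^\infty M^0(1,t)\,t^{-1/2}dt$ on $L^2(0,\infty)$ [HLP, Theorem 319]. Substitute $\xi=1/\tau$ and $\eta=t/\tau$, expand $I_\lambda$ in its power series, and apply Gauss's formula for ${}_2F_1(\nu,\nu;\lambda+1;1)$:
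$$\begin{aligned}\|M^0\|&=\frac1{\Gamma(\sigma)}\int_0^\infty\!\!\int_0^\infty(\xi\eta)^{-\frac{1+\sigma}2}e^{-\xi-\eta}I_\lambda\big(2\sqrt{\xi\eta}\big)\,d\xi\,d\eta\\&=\frac1{\Gamma(\sigma)}\sum_{n\ge0}\frac{\Gamma(n+\nu)^2}{n!\,\Gamma(n+\lambda+1)}=\frac{\Gamma(\nu)^2}{\Gamma(\nu+\sigma)^2}.\end{aligned}$$
This gives the stated value of $C(0)$.

Suppose that a nonzero $f$ gives equality. By (10), so does one of its components, say of degree $m$. For $\alpha=\alpha_m$, the bounded operator $T=t^{-\sigma/2}\Lambda^{-1/2}$ then has norm $\|M^0\|^{1/2}$ and attains it. So $TT^*=G_{\alpha_m}[t^{-\sigma}]$ has an eigenfunction $g$ with eigenvalue $\|M^0\|$. By Lemma 8, its kernel is strictly less than $M^0$ almost everywhere. Testing $M^0$ on $|g|$ gives a Rayleigh quotient larger than $\|M^0\|$, a contradiction.

**(ii)** For $f\ne0$ and $\delta>0$, put $X_r=\int|f|^2(\delta+t)^{-r}d\omega$. By the Cauchy–Schwarz inequality,
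$$\frac{d^2}{d\delta^2}X_\sigma^{-1/\sigma}=(1+\sigma)X_\sigma^{-1/\sigma-2}\big(X_{\sigma+1}^2-X_\sigma X_{\sigma+2}\big)\le0 .$$
Hence $C(\delta)^{1/\sigma}=\inf_{\mathcal Q(f)=1}X_\sigma^{-1/\sigma}$ is concave. So $\theta$ is concave and continuous on $[0,\infty)$. By (5), $\theta\ge0$. A nonnegative concave function on a half-line is nondecreasing.

Now test (2) with $e^{-t/2}$. The probability measure $e^{-t}t^\lambda dt/\Gamma(\lambda+1)$ has mean $\lambda+1$, so the strict Jensen inequality gives $\theta(\delta)<\lambda+1$.

To find the limit of $\theta$, pair (14) for $j=0$ with $e_0$. Since $\mu_0=\Lambda_0(\delta+\theta)^\sigma$, we get
$$(\delta+\theta)^{-\sigma}\langle\hat u_0,e_0\rangle=\langle\hat u_0,Y^{-\sigma}e_0\rangle .$$
With $\phi_\delta(t)=\delta\,[1-(1+t/\delta)^{-\sigma}]$, this reads
$$\phi_\delta(\theta(\delta))\,\langle\hat u_0,e_0\rangle=\langle\hat u_0,\phi_\delta e_0\rangle .$$
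We have $0\le\phi_\delta(t)\le\sigma t$, and $\phi_\delta(t)\to\sigma t$ locally uniformly as $\delta\to\infty$. Also $\theta$ is bounded, and $\hat u_0\to\hat e_0$ by Proposition 7. Therefore
$$\lim_{\delta\to\infty}\theta(\delta)=\frac{\langle e_0,te_0\rangle}{\langle e_0,e_0\rangle}=\lambda+1 .$$

If the concave nondecreasing function $\theta$ were constant on an interval, it would be constant from there on. This is impossible, because $\theta$ stays below its limit. So $\theta$ is strictly increasing. Finally, (8) is the statement $\theta(0)<\theta(\delta)<\lambda+1$. ∎

## 7. Two further sharp inequalities

For $0<\sigma<1$, the next inequality is proved in [CRT, T] for radial functions and in [GMT] for $a=2$, $\kappa=0$. The kernel (16) gives it for all orders and all functions. In this section $p$, $q$ and $\Lambda_0$ are taken with $\alpha=\lambda$.

**Proposition 9.** *For $0<\sigma<\lambda+2$, $\delta>0$ and $f\in\mathcal W$,*
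$$\mathcal Q(f)\ge(4\delta)^\sigma\Lambda_0\int\frac{|f|^2}{(\delta+t)^\sigma}\,\frac{K_{p-1/2}\big(\frac{\delta+t}2\big)}{K_{q-1/2}\big(\frac{\delta+t}2\big)}\,d\omega ,$$
*with equality for $f=(\delta+t)^{1/2-q}K_{q-1/2}\big(\frac{\delta+t}2\big)$.*

*Proof.* We first repeat a computation of Cowling and Haagerup [CH], in the form used in [CRT]. For $r>0$, let
$$F_r=\frac{\Gamma(r)}{\sqrt\pi}\,Y^{\frac12-r}K_{r-\frac12}(Y/2)=\int_0^\infty e^{-Y(y+\frac12)}\big(y(1+y)\big)^{r-1}dy .$$
We have $\langle e^{-t(y+1/2)},e_n\rangle=\Gamma(\lambda+1)\,y^n(1+y)^{-n-\lambda-1}$. Hence
$$\langle F_r,e_n\rangle=\Gamma(\lambda+1)\,e^{-\delta/2}\,\Gamma(n+r)\,U(n+r,\,2r-\lambda-1,\,\delta),$$
where $U$ is Tricomi's function. Kummer's transformation
$$U(n+q,1-\sigma,\delta)=\delta^\sigma U(n+p,1+\sigma,\delta)$$
now gives $\Lambda F_q=\delta^\sigma F_p$.

Put $V=\delta^\sigma F_p/F_q$, so that $4^\sigma V$ is the weight in the statement, constant included. The operator $G_\lambda[V]$ fixes the positive function $t^{\lambda/2}V^{1/2}F_q$. By Schur's test, $\|G_\lambda[V]\|\le1$. By Lemma 8, $\|G_{\alpha_m}[V]\|\le1$ for all $m$. The inequality follows from (10) and (17). Equality for $F_q$ follows from $\Lambda F_q=VF_q$. ∎

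**Corollary 10 (pure powers).** *For $1\le\sigma<\lambda+1$ and $f\in\mathcal W$,*
$$\|H^{\sigma/2}f\|^2_{L^2(d\omega)}\ \ge\ 4^\sigma\,\frac{\Gamma\big(\frac{\lambda+1+\sigma}2\big)^2}{\Gamma\big(\frac{\lambda+1-\sigma}2\big)^2}\int\frac{|f|^2}{t^\sigma}\,d\omega ,$$
*and the constant is sharp.*

*Proof.* Let $4k$ be an eigenvalue of $H$. The quantity
$$\frac1\sigma\log\frac{\Gamma(k+\frac{1+\sigma}2)}{\Gamma(k+\frac{1-\sigma}2)}$$
is the mean of the concave function $\Gamma'/\Gamma$ over the interval of length $\sigma$ centred at $k+\frac12$. It is therefore nonincreasing in $\sigma$, and it equals $\log k$ at $\sigma=1$. Hence $H^\sigma\ge H_\sigma$ for $\sigma\ge1$, and the inequality follows from Theorem 3(i).

For sharpness, choose $f_l$ with $\mathcal Q(f_l)=1$ and $C(0)\int|f_l|^2t^{-\sigma}d\omega\to1$. The deficit $\mathcal Q(f)-C(0)\int|f|^2t^{-\sigma}d\omega$ is a bounded nonnegative quadratic form on $\mathcal W$, so it is weakly lower semicontinuous. Every weak limit point of $(f_l)$ thus has zero deficit, and so vanishes by Theorem 3(i). Hence $f_l\to0$ weakly in $\mathcal W$.

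By Stirling's formula, $H^\sigma H_\sigma^{-1}-1$ is compact on $\mathcal W$. Therefore $\|H^{\sigma/2}f_l\|^2\to1$, which proves sharpness. ∎
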